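# A short proof of Ménard's theorem on seeds for open Richardson varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ménard gave a sequence of mutations and deletions that turns the standard seed of $\mathcal C_w$ into a seed of Leclerc's category $\mathcal C_{v,w}$. We prove his theorem, for both formulations of the algorithm, by one induction on the length of $w$. No quiver is computed at any stage.

## 1. Previous results and what is new

Buan–Iyama–Reiten–Scott [BIRS] and Geiss–Leclerc–Schröer [GLS] constructed the categories $\mathcal C_w$ and their standard seeds. Leclerc [L] introduced $\mathcal C_{v,w}$ and showed that it has a cluster structure. His cluster-tilting modules are in general not basic, and their quivers were not determined. Ménard [M, §6.4] obtained an explicit seed by a mutation algorithm, whose closed form he credits to Schröer.

Ménard's proof first computes $\Delta$-vectors using Mirković–Vilonen polytopes and subword combinatorics. It then follows a "saw teeth" structure on the quiver through two nested inductions, eight local configurations and a graph embedding lemma. Maximality comes from Leclerc's count of summands.

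Later work on the cluster structure of the coordinate rings includes Cao–Keller [CK], Casals–Gorsky–Gorsky–Le–Shen–Simental [CGGLSS], Galashin–Lam–Sherman-Bennett–Speyer, Serhiyenko–Sherman-Bennett, and Bao–Ye. I know of no shorter proof of the module-theoretic theorem in these works or elsewhere. I could not search the literature, and references are from memory.

**What is new is the proof.** Let $s$ be the rightmost letter of a reduced word for $w$. We give two ways to lift clusters from $\mathcal C_{ws}$ to $\mathcal C_w$, both compatible with mutation. If $vs>v$, the algorithm for $(v,w)$ is the first lift of the algorithm for $(v,ws)$. If $vs<v$, then after its first step it is the second lift of the algorithm for $(vs,ws)$. The statement about quivers follows from a short homological argument. We use no result of [M] and none of the ingredients of its proof listed above.

**Credit for ideas.** The two-case recursion goes back to Deodhar [D]. Lemma 1 is an elementary form of Calabi–Yau reduction [IY], and the map $\Sigma$ below is the reflection functor of [BK] on objects. The row of mutations in Lemma 3 is the first step of [GLS, §13]. Section 5 is modelled on the theory of substructures in [BIRS, §II.2]. We prove everything we need from these sources of ideas.

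## 2. Setting and statement

### 2.1 Notation

Let $\Lambda$ be the complex preprojective algebra of a simply-laced Dynkin diagram with Weyl group $W$. Modules are finite-dimensional. The simple modules are $S_j$, with injective envelopes $Q_j$, and $\operatorname{soc}_jX$ is the $S_j$-isotypic part of the socle of $X$. Write $\hom=\dim\operatorname{Hom}$ and $\operatorname{ext}=\dim\operatorname{Ext}^1$.

Let $\mathcal C$ be an extension-closed subcategory. A module $P\in\mathcal C$ is *projective in $\mathcal C$* if $\operatorname{Ext}^1(P,\mathcal C)=0$. A module $T$ is *cluster-tilting in $\mathcal C$* if
$$\operatorname{add}T=\{X\in\mathcal C:\operatorname{ext}(T,X)=0\}.$$
Such a module is in particular maximal rigid in $\mathcal C$. The quiver $\Gamma_M$ of a basic module $M$ has the indecomposable summands as vertices, and its arrows count irreducible maps in $\operatorname{add}M$.

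Let $\bar w=[i_\ell,\dots,i_1]$ be a reduced word for $w=s_{i_\ell}\cdots s_{i_1}$, and let $n_j$ be the number of occurrences of the letter $j$. **We label a position $(j,a)$ if it carries the $a$-th occurrence of $j$, counted from the right.**

The module $V_k\subseteq Q_{i_k}$ is built as follows. Start from $N=0$. For $j=i_k,\dots,i_1$ in turn, replace $N$ by the preimage of $\operatorname{soc}_j(Q_{i_k}/N)$. We write $V_{j,a}=V_k$ if $k$ has label $(j,a)$, and $V=V_{\bar w}=\bigoplus_k V_k$. Put
$$\mathcal C_w=\operatorname{Fac}V_{\bar w},\qquad \mathcal C^w=\{X:\operatorname{Hom}(\mathcal C_w,X)=0\},\qquad \mathcal C_{v,w}=\mathcal C^v\cap\mathcal C_w .$$

A *cluster* of $\mathcal C_w$ is a family of pairwise non-isomorphic indecomposables of $\mathcal C_w$, indexed by the $\ell$ labels, whose direct sum is rigid. We use the same letter for the family and its sum.

### 2.2 Standard facts

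We use the following published background.

**(F1)** ([GLS2, Theorem 3], [CB, Lemma 1].) There is a functorial isomorphism $\operatorname{Ext}^1(X,Y)\cong\operatorname{Ext}^1(Y,X)^*$. Moreover
$$\operatorname{ext}(X,Y)=\hom(X,Y)+\hom(Y,X)-(X,Y),$$
where $(\ ,\ )$ is the symmetric Cartan form on dimension vectors.

**(F2)** ([L, §3.2].) The pair $(\mathcal C_w,\mathcal C^w)$ depends only on $w$ and is a torsion pair. We write $t_wX$ for the torsion submodule of $X$. The module $S_j$ lies in $\mathcal C_w$ if $ws_j<w$, and in $\mathcal C^w$ if $ws_j>w$.

**(F3)** ([GLS, §§2, 9].) The family $V$ is a cluster. We have $S_j\subseteq V_{j,1}\subset\dots\subset V_{j,n_j}\subseteq Q_j$, and $V_{j,n_j}$ is projective in $\mathcal C_w$.

**(F4)** ([BIRS], [GLS, §2].) Every cluster $R$ is cluster-tilting in $\mathcal C_w$. A member $X$ can be replaced by a module $X^*\not\cong X$ to give another cluster if and only if $X$ is not projective in $\mathcal C_w$. In that case $X^*$ is unique, and the replacement is called *mutation*. There are then non-split exact sequences
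$$0\to X^*\to B^-\to X\to0,\qquad 0\to X\to B^+\to X^*\to0,$$
in which $B^-\to X$ is minimal right almost split and $X\to B^+$ is minimal left almost split in $\operatorname{add}R$. So the summands of $B^-$ and $B^+$, with multiplicities, give the arrows of $\Gamma_R$ into and out of $X$.

**(F5)** ([L, §3].) The category $\mathcal C_{v,w}$ is Frobenius. In particular, each of its objects $N$ fits in an exact sequence $0\to N\to I\to Y\to0$ in $\mathcal C_{v,w}$ with $I$ projective-injective in $\mathcal C_{v,w}$.

### 2.3 The algorithm

Let $v\le w$ have length $d$. Its *rightmost subword* $\bar v$ in $\bar w$ is the reduced subword for $v$ whose sequence of positions $p_1<\dots<p_d$ is lexicographically least. Let $(j_m,a_m)$ be the label of $p_m$, and put
$$v_m=s_{j_m}\cdots s_{j_1},\qquad c_j(q)=\#\{m\le q: j_m=j\},\qquad \gamma_m=c_{j_m}(m).$$
In the notation of [M], $\beta_m=a_m-\gamma_m$ and $\alpha(k,q)=c_{i_k}(q)$.

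**Closed form.** Let $\tilde\mu_m$ be the sequence of mutations at the labels
$$(j_m,a),\qquad a_m-\gamma_m<a\le n_{j_m}-\gamma_m, \tag{1}$$
in increasing order of $a$. Put $R(0)=V$ and $R(m)=\tilde\mu_mR(m-1)$. Finally, delete the last $c_j(d)$ members for each letter $j$, leaving
$$T=\bigoplus_j\ \bigoplus_{a\le n_j-c_j(d)}R_{j,a}(d). \tag{2}$$

**Recursive form.** This uses $\Delta$-vectors, whose definition we recall from [GLS, §§9–10]. Extend $\bar v$ on the left to a reduced word for the longest element. Let $M_1,M_2,\dots$ be the quotients $V_{j,a}/V_{j,a-1}$ for that word, in order of position, where $V_{j,0}=0$. Every module $X$ has a filtration $0=X_0\subseteq X_1\subseteq\cdots$ with $X_m/X_{m-1}\cong M_m^{\Delta_m(X)}$.

For $m\le d$, the module $M_k$ lies in $\mathcal C_{v_m}$ if $k\le m$, and in $\mathcal C^{v_m}$ if $k>m$. Hence $X_m=t_{v_m}X$. We only need the set
$$\operatorname{supp}X:=\{1\le m\le d:\Delta_m(X)\ne0\}=\{1\le m\le d: t_{v_m}X\ne t_{v_{m-1}}X\}.$$
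It is empty exactly when $X\in\mathcal C^v$.

Ménard's step $\hat\mu_m$ mutates, in increasing order of position, those members $X$ of the current cluster that have $m\in\operatorname{supp}X$ and position at most that of $(j_m,n_{j_m}-\gamma_m)$. It does nothing if $n_{j_m}=\gamma_m$. His module $\mu_\bullet(V_{\bar w})$ is obtained from $\hat\mu_d\cdots\hat\mu_1V$ by the same deletion as in (2).

### 2.4 The theorem

Call an indecomposable summand of $T$ *frozen* if it is projective in $\mathcal C_{v,w}$. As in [M, §2.2], the quiver of a seed is taken up to arrows between two frozen vertices.

**Theorem.** *Let $v\le w$, and let $\bar w$ be any reduced word for $w$.*

1. *All the mutations in (1) are defined, and $\hat\mu_m=\tilde\mu_m$ for all $m$. Hence $T=\mu_\bullet(V_{\bar w})$.*
2. *The module $T$ is basic and cluster-tilting, hence maximal rigid, in $\mathcal C_{v,w}$.*
3. *At every non-frozen vertex of $\Gamma_T$, the quivers $\Gamma_T$ and $\Gamma_{R(d)}$ have the same arrows. So the quiver of the seed $T$ is obtained from $\Gamma_{R(d)}$ by removing the deleted vertices, the arrows adjacent to them, and nothing else.*

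Ménard's convention on frozen vertices is necessary. For $\bar w=[3,2,1]$ and $v=s_2$ in type $A_3$, the algorithm just deletes the middle vertex of $V_3\to V_2\to V_1$, and the composite map becomes irreducible.

## 3. Removing one letter

Assume $\ell\ge1$, and put $i=i_1$, $s=s_i$ and $S=S_i$. For a module $X$, let $EX$ be the smallest submodule with $X/EX\in\operatorname{add}S$, and let $FX=X/\operatorname{soc}_iX$. Thus $E$ removes $S$ from the top and $F$ removes $S$ from the socle. We have $EX=JX$ for the ideal $J=\Lambda(1-e_i)\Lambda$. Since $\operatorname{ext}(S,S)=0$,
$$\operatorname{Hom}(EX,S)=0=\operatorname{Hom}(S,FX).$$

Consider three sets of isomorphism classes of **indecomposable** modules:
$$\mathcal Z=\{X\not\cong S:\operatorname{ext}(S,X)=0\},\qquad \mathcal H=\{Y:\hom(Y,S)=0\},\qquad \mathcal K=\{Y:\hom(S,Y)=0\}.$$

**Lemma 1.** *The maps $E:\mathcal Z\to\mathcal H$ and $F:\mathcal Z\to\mathcal K$ are bijections that preserve $\operatorname{ext}$.*

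*Proof.* Since $\operatorname{ext}$ is symmetric, the two statements are dual. We treat $E$.

Let $X,X'\in\mathcal Z$. Every map $EX\to X'$ lands in $EX'$, and $\operatorname{ext}(X/EX,X')=0$. So restriction gives an exact sequence
$$0\to\operatorname{Hom}(X/EX,X')\to\operatorname{Hom}(X,X')\to\operatorname{Hom}(EX,EX')\to0. \tag{3}$$
Thus $\operatorname{End}(EX)$ is a non-zero quotient of the local ring $\operatorname{End}(X)$, and $EX\in\mathcal H$.

If $EX\cong EX'$, lift an isomorphism and its inverse using (3). The two composites of the lifts are not nilpotent, so they are invertible, and $X\cong X'$.

Given $Y\in\mathcal H$, form the universal extension $0\to Y\to N\to S^{\operatorname{ext}(S,Y)}\to0$. Then $\operatorname{ext}(S,N)=0$ and $EN=Y$. Hence $Y\cong EX$ for some indecomposable summand $X$ of $N$, and $X\in\mathcal Z$.

Finally, put $a=\hom(X,S)$ and $b=\hom(S,X)$, and define $a',b'$ likewise for $X'$. Then $X/EX\cong S^a$. By (3), applying $E$ lowers $\hom(X,X')+\hom(X',X)$ by $ab'+a'b$. By (F1) we have $(X,S)=a+b$ and $(X',S)=a'+b'$, so applying $E$ lowers $(X,X')$ by
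$$a(a'+b')+a'(a+b)-2aa'=ab'+a'b .$$
The two changes cancel in (F1). ∎

We therefore have two $\operatorname{ext}$-preserving bijections
$$U=E^{-1}:\mathcal H\to\mathcal Z,\qquad \Sigma=FU:\mathcal H\to\mathcal K .$$

Put $w'=ws$, $\bar w'=[i_\ell,\dots,i_2]$ and $V'=V_{\bar w'}$. A label $(j,a)\neq(i,1)$ of $\bar w$ becomes the label $(j,a-\delta_{ij})$ of $\bar w'$. By (F2), $S\in\mathcal C^{w'}$, so all indecomposables of $\mathcal C_{w'}$ lie in $\mathcal H$. By construction, $V'_{j,a-\delta_{ij}}$ is a submodule of $V_{j,a}$ with quotient in $\operatorname{add}S$. Since it has no non-zero map to $S$, we get
$$V_{i,1}=S,\qquad EV_{j,a}=V'_{j,a-\delta_{ij}}\quad\text{for }(j,a)\ne(i,1). \tag{4}$$
This holds for any reduced word with rightmost letter $i$.

**Lemma 2.** *Let $X\in\mathcal Z$, and let $u,z\in W$ satisfy $us>u$ and $zs>z$. Then:*

- (a) $t_u(EX)=t_uX$.
- (b) $EX\in\mathcal C_u\iff X\in\mathcal C_{us}\iff FX\in\mathcal C_{us}$.
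- (c) $t_u(EX)=t_z(EX)\iff t_{us}X=t_{zs}X\iff t_{us}(FX)=t_{zs}(FX)$.

*Proof.* Apply (4) to a reduced word for $us$ with rightmost letter $i$. This gives a module $G$ with $\mathcal C_{us}=\operatorname{Fac}G$ and $\mathcal C_u=\operatorname{Fac}EG$. Every map $EG\to X$ extends to $G$, because $\operatorname{ext}(S,X)=0$. Therefore
$$t_uX=\sum_{f:G\to X}f(JG)=J\sum_{f:G\to X}f(G)=E(t_{us}X). \tag{5}$$
In particular $t_uX\subseteq EX$, which gives (a).

By (5), $t_{us}X/t_uX\in\operatorname{add}S$. Since $S\in\mathcal C_{us}$, the module $X/t_{us}X$ has no submodule $S$, and $\operatorname{soc}_iX\subseteq t_{us}X$. Hence
$$t_{us}X/t_uX=\operatorname{soc}_i(X/t_uX),\qquad t_{us}(FX)=t_{us}X/\operatorname{soc}_iX. \tag{6}$$

By (a), (5) and (6), the submodules $t_u(EX)\subseteq EX$, $t_{us}X\subseteq X$ and $t_{us}(FX)\subseteq FX$ determine one another by rules that do not depend on $u$. This gives (c). Under these rules the full modules $EX$, $X$ and $FX$ correspond to one another, which gives (b). ∎

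For a cluster $R'$ of $\mathcal C_{w'}$, define two families indexed by the labels of $\bar w$:

- $\Phi R'$ has $UR'_{j,a}$ at $(j,a+\delta_{ij})$, and $S$ at the remaining label $(i,1)$.
- $\Psi R'$ has $\Sigma R'_{j,a}$ at $(j,a)$, and $V_{i,n_i}$ at the remaining label $(i,n_i)$.

**Lemma 3.** *The maps $\Phi$ and $\Psi$ send clusters of $\mathcal C_{w'}$ to clusters of $\mathcal C_w$, and mutations to mutations at the corresponding labels. Moreover $\Phi V'=V$, and $\Psi V'$ is obtained from $V$ by mutating at $(i,1),\dots,(i,n_i-1)$ in this order.*

*Proof.* By Lemmas 1 and 2(b), each of $UR'$ and $\Sigma R'$ consists of $\ell-1$ distinct indecomposables of $\mathcal C_w$ with rigid sum. The module $S$ is not in $\mathcal Z$ and has no extensions with itself or with $\mathcal Z$. The module $V_{i,n_i}$ is not in $\mathcal K$ and is projective in $\mathcal C_w$. So $\Phi R'$ and $\Psi R'$ are clusters.

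Two clusters that differ at exactly one label have images that differ at exactly the corresponding label. By (F4), mutations go to mutations.

Since $V$ is a cluster containing $S$, its other members lie in $\mathcal Z$. So (4) gives $\Phi V'=V$. As $V_{j,a}$ has socle $S_j$, it also gives
$$\Sigma V'_{j,a}=V_{j,a}\quad(j\ne i),\qquad \Sigma V'_{i,a}=V_{i,a+1}/S .$$

For $1\le b\le n_i$, let $V^{(b)}$ be obtained from $V$ by replacing $V_{i,a}$ with $V_{i,a+1}/S$ for all $a<b$. Then $V^{(1)}=V$ and $V^{(n_i)}=\Psi V'$. The members of $V^{(b)}$ are distinct indecomposables of $\mathcal C_w$: those taken from $\Sigma V'$ lie in $\mathcal K$, while the remaining ones, $V_{i,c}$ with $c\ge b$, do not. For the same reason, $V^{(b)}$ and $V^{(b+1)}$ differ exactly at $(i,b)$.

By (F4) it remains to show that each $V^{(b)}$ is rigid. Since $V$ and $\Sigma V'$ are rigid, we only need $\operatorname{ext}(V_{i,a+1}/S,V_{i,c})=0$ for $a<c$. Consider the exact sequence
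$$\operatorname{Hom}(V_{i,a+1},V_{i,c})\to\operatorname{Hom}(S,V_{i,c})\to\operatorname{Ext}^1(V_{i,a+1}/S,V_{i,c})\to\operatorname{Ext}^1(V_{i,a+1},V_{i,c})=0 .$$
The second term is one-dimensional, and the inclusion $V_{i,a+1}\subseteq V_{i,c}$ restricts to a non-zero element of it. So the third term vanishes. ∎

## 4. The induction

**Proposition 4.**

- (a) *All the mutations in (1) are defined.*
- (b) *For $0\le q<m\le d$ and every label $(j,a)$,*
$$m\in\operatorname{supp}R_{j,a}(q)\iff j=j_m\ \text{ and }\ a+c_j(q)\ge a_m .$$
- (c) *The module $T$ is cluster-tilting in $\mathcal C_{v,w}$.*

*Proof.* We use induction on $\ell$. The case $\ell=0$ is trivial, so assume $\ell\ge1$ and keep the notation of Section 3.

If $p_1=1$, then $vs<v$. Conversely, if $vs<v$, the lifting property of the Bruhat order gives $vs\le w'$. Then some reduced subword for $v$ uses position $1$, so $p_1=1$. In either case, the positions $p_m>1$ form the rightmost subword in $\bar w'$ for $v'=\min(v,vs)$.

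Primes denote the data of $(v',\bar w')$, for which the proposition holds by induction. Note that $n_j=n'_j+\delta_{ij}$.

**Case 1: $vs>v$.** Here
$$v'=v,\qquad j_m=j'_m,\qquad a_m=a'_m+\delta_{i,j_m},\qquad c_j=c'_j .$$
So the labels in (1) and (2) are the primed ones shifted by $(j,a)\mapsto(j,a+\delta_{ij})$, except that (2) also contains $(i,1)$. Lemma 3 gives (a), together with
$$R(q)=\Phi R'(q),\qquad T=S\oplus UT' .$$

The word $[j_d,\dots,j_1,i]$ is reduced, so $v_ms>v_m$ for all $m$. By (F2) and Lemma 2(a),
$$\operatorname{supp}S=\varnothing,\qquad \operatorname{supp}UY=\operatorname{supp}Y\quad(Y\in\mathcal H). \tag{7}$$

For $(j,a)\ne(i,1)$, statement (b) follows from (7) and induction, because $a$ and $a_m$ shift equally when $j=j_m$. For $(j,a)=(i,1)$, both sides of (b) are false. Indeed, if $j_m=i$, then position $1$ and $c_i(q)$ further occurrences of $i$ precede $p_m$, so $a_m>1+c_i(q)$.

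By (7) and Lemma 2(b), we have $S\in\mathcal C_{v,w}$, and $UY\in\mathcal C_{v,w}$ if and only if $Y\in\mathcal C_{v,w'}$. So $T$ is a rigid module in $\mathcal C_{v,w}$. Let $X\not\cong S$ be an indecomposable of $\mathcal C_{v,w}$ with $\operatorname{ext}(T,X)=0$. Then $X\in\mathcal Z$, so $X=UY$ with $Y\in\mathcal C_{v,w'}$ and $\operatorname{ext}(T',Y)=0$. By induction $Y$ is a summand of $T'$, so $X$ is a summand of $T$. This proves (c).

**Case 2: $vs<v$.** Here $(j_1,a_1)=(i,1)$. For $m\ge2$ and $q\ge1$,
$$j_m=j'_{m-1},\qquad a_m=a'_{m-1}+\delta_{i,j_m},\qquad c_j(q)=c'_j(q-1)+\delta_{ij}.$$
The shifts cancel in (1) and (2). So $\tilde\mu_m$ uses the same labels as $\tilde\mu'_{m-1}$, and $T$ uses the same labels as $T'$. The first step $\tilde\mu_1$ is the row of mutations in Lemma 3. That lemma gives (a), together with
$$R(q)=\Psi R'(q-1)\quad(q\ge1),\qquad T=\Sigma T' .$$

We have $t_{v_1}=\operatorname{soc}_i$, and $v_m=v'_{m-1}s>v'_{m-1}$ for all $m\ge1$. So Lemma 2(c) gives
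$$\operatorname{supp}FX=(\operatorname{supp}X)\setminus\{1\}=\{m+1:m\in\operatorname{supp}'EX\}\qquad(X\in\mathcal Z). \tag{8}$$

We first check (b) for $q=0$. For $m=1$ it says that $\operatorname{soc}_iV_{j,a}\ne0$ exactly when $j=i$, which is true. For $(j,a)=(i,1)$ it says that $\operatorname{supp}S=\{1\}$, which is also true. All other instances follow from (4), (8) and induction, because $a$ and $a_m$ shift equally.

Now let $q\ge1$. For $(j,a)\ne(i,n_i)$ we have $R_{j,a}(q)=\Sigma R'_{j,a}(q-1)$. So (b) follows from (8) and induction, because $c_j(q)$ and $a_m$ shift equally. At the label $(i,n_i)$ the module does not depend on $q$, and the right side of (b) just says $j_m=i$. So this instance reduces to $q=0$.

Finally, all indecomposables of $\mathcal C_{v,w}$ lie in $\mathcal K$, since $S\in\mathcal C_v$. By (8) and Lemma 2(b), $\Sigma$ therefore restricts to a bijection from the indecomposables of $\mathcal C_{v',w'}$ to those of $\mathcal C_{v,w}$. It preserves $\operatorname{ext}$, so $T=\Sigma T'$ is cluster-tilting. This proves (c). ∎

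**Proof of parts 1 and 2 of the Theorem.** Take $q=m-1$ in (b). Since $c_{j_m}(m-1)=\gamma_m-1$, the members of $R(m-1)$ with $m$ in their support are those labelled $(j_m,a)$ with $a>a_m-\gamma_m$. Imposing the bound in the definition of $\hat\mu_m$ leaves exactly the list (1). Hence $\hat\mu_m=\tilde\mu_m$ for $m=1,\dots,d$ in turn.

The module $T$ is basic because it is part of a cluster, and it is cluster-tilting by (c). ∎

## 5. The quiver

We now prove part 3. Write $\mathcal B=\mathcal C_{v,w}$ and $R=R(d)$. Since $R$ is basic and rigid and $T$ is cluster-tilting in $\mathcal B$, no deleted member of $R$ lies in $\mathcal B$.

**Lemma 5.** *If $N$ is a deleted member of $R$, then $\bar N=N/t_vN$ is projective in $\mathcal B$. In particular $\bar N\in\operatorname{add}T$.*

*Proof.* We have $\bar N\in\mathcal B$. The projection $\pi:N\to\bar N$ is not injective, since $N\notin\mathcal B$. By (F5), choose an exact sequence
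$$\eta:\quad 0\to\bar N\to I\to Y\to0$$
in $\mathcal B$ with $I$ projective-injective. Then $I\in\operatorname{add}T$, so $\operatorname{ext}(I,N)=0$. Hence every element of $\operatorname{Ext}^1(Y,N)$ has the form $g_*\eta$ for some $g:\bar N\to N$.

Since $\operatorname{Hom}(t_vN,Y)=0$, the map $\pi^*:\operatorname{Ext}^1(\bar N,Y)\to\operatorname{Ext}^1(N,Y)$ is injective. By the duality in (F1), the map $\pi_*:\operatorname{Ext}^1(Y,N)\to\operatorname{Ext}^1(Y,\bar N)$ is surjective. Therefore $\eta=(\pi g)_*\eta$ for some $g:\bar N\to N$.

The endomorphism $g\pi$ of the indecomposable module $N$ is not injective, so it is nilpotent. Then $\pi g$ is nilpotent too, and $\eta=0$. Thus $\bar N$ is a summand of $I$. ∎

**Proof of part 3 of the Theorem.** Let $X$ be a non-frozen indecomposable summand of $T$, and let $N$ be a deleted member of $R$. Since $X\in\mathcal C^v$, every map $N\to X$ factors through $\bar N$. By Lemma 5, $\bar N$ lies in $\operatorname{add}R$ and has no summand isomorphic to $N$ or to $X$. So the map is a composite of two radical maps, and $\Gamma_R$ has no arrow $N\to X$.

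As $X$ is not projective in $\mathcal B$, it is not projective in $\mathcal C_w$. So (F4) gives exact sequences
$$0\to X^*\to B^-\to X\to0,\qquad 0\to X\to B^+\to X^*\to0 .$$
We have just shown that $B^-\in\operatorname{add}T$. Since $\mathcal C^v$ is closed under submodules, $X^*\in\mathcal B$. Since $\mathcal B$ is closed under extensions, $B^+\in\mathcal B$. Thus $B^+$ has no deleted summand, and $B^+\in\operatorname{add}T$.

The minimal almost split maps $B^-\to X$ and $X\to B^+$ of $\operatorname{add}R$ therefore lie in the full subcategory $\operatorname{add}T$, and so they are minimal almost split there too. Hence $\Gamma_T$ and $\Gamma_R$ have the same arrows into and out of $X$. ∎
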